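# Chains of path geometries from a Hessian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bor and Willse proved that a path geometry on a surface is projective if and only if its chains project to its paths. We give a short proof from the definitions. Write the equation of the paths as $\det(\dot z,\ddot z)=F(z,\dot z)$. In suitable coordinates $(z,v)$, the Fefferman metric is conformal to a constant metric plus one sixth of the Hessian of $F$ in $v$. One differentiation then shows that projected chains satisfy $\det(\dot z,\ddot z)=\frac16F'''_v(\dot z,\dot z,\dot z)$. The two equations agree exactly when $F$ is a cubic form in the velocity.

## 1. The theorem

### Definitions

Everything is smooth. Let $\Sigma$ be a surface, and let $M\subset\mathbb PT\Sigma$ be an open set that projects onto $\Sigma$. Let $D$ be its contact distribution and $L_1\subset D$ the vertical line field. A *path geometry* is a line field $L_2$ with $D=L_1\oplus L_2$. Its *paths* are the projections to $\Sigma$ of the integral curves of $L_2$. It is *projective* if the paths are unparametrized geodesics of a torsion-free connection on $\Sigma$.

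The classical case is $M=\mathbb PT\Sigma$. We allow open subsets because every abstract path geometry $(M,L_1,L_2)$ is locally of this form. A nonzero vector tangent to $\Sigma$ is *admissible* if its direction lies in $M$.

Chains are defined as in [BW]. Choose a local coframe $(\eta^1,\eta^2,\theta)$ on $M$ that is *adapted*:
$$\ker\theta=D,\qquad d\theta=\eta^1\wedge\eta^2,\qquad \eta^1|_{L_2}=\eta^2|_{L_1}=0 .$$
A 1-form $\alpha$ and functions $a_1,a_2,K$ are determined by
$$
\begin{gathered}
d\eta^1=-\alpha\wedge\eta^1+a_1\,\eta^2\wedge\theta,\qquad
d\eta^2=\alpha\wedge\eta^2+a_2\,\theta\wedge\eta^1,\\
d\alpha\equiv K\,d\theta \pmod\theta .
\end{gathered}\tag{1}
$$
With one more coordinate $\tau\in\mathbb R$, the *Fefferman metric* is the quadratic form
$$g=\eta^1\eta^2-\tfrac23\,\theta\,(\alpha+d\tau)+\tfrac16K\theta^2. \tag{2}$$
A *chain* is a curve in $M$, transverse to $D$, that is the projection of a null geodesic of $g$. The Appendix checks that this definition is independent of the coframe.

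**Theorem** ([BW, Theorem 1]). *A path geometry on $\Sigma$ is projective if and only if every chain projects to a path.*

If $M\ne\mathbb PT\Sigma$, paths exist only in admissible directions. The condition then refers to the arcs of the projected chain that have admissible velocity.

### Earlier proofs

Bor and Willse [BW] write the geodesic equations of (2) in coordinates, eliminate $\dot\tau$ using the null condition, and reparametrize. For the paths $y''=f(x,y,y')$ they obtain two chain equations. The first is
$$y''=f+f_p\Delta+\tfrac12f_{pp}\Delta^2+\tfrac16f_{ppp}\Delta^3,\qquad \Delta=y'-p, \tag{3}$$
with $f$ evaluated at $(x,y,p)$. They recognize a Taylor polynomial and apply the classical criterion that the geometry is projective exactly when $f$ is at most cubic in $p$ [C].

Ma, Flood, Matveev and Žádník give a second approach in [MFMŽ, §6]. Following [CMMM], their paper uses the Fermat principle to realize chains as geodesics of a Kropina metric. The shortest earlier route I know uses this description. It reduces (2) to the Lagrangian
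$$\frac{f-p'}{\Delta}+\tfrac23f_p+\tfrac16f_{pp}\Delta,$$
whose Euler–Lagrange equations can be solved for $y''$ to give (3). Kryński and Makhmali [KM] treat the chain equations using the Cartan connection.

### What is new

The theorem is that of [BW]; the proof is new. It rests on identity (7) below, which I have not seen stated elsewhere. The identity says that, for every path geometry, the homogenized differential equation of the paths is a potential for the Fefferman metric.

The equation of the projected chains then takes one line. It needs no Christoffel symbols, Cartan connection, Fermat principle or Kropina metric. No variable is eliminated, and the null condition is not used in deriving it. The cubic in the theorem appears directly, as a third derivative.

The general shape of (7) is Plebański's second form of a metric [P]; see also [D]. For projective geometries, (7) is the known description of the Fefferman metric as a Patterson–Walker metric [HSŠTŽ]. Neither result is used below. We use two textbook facts about a metric $G$:

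- Its geodesics are the solutions of the Euler–Lagrange equations of $G(\dot\gamma,\dot\gamma)$.
- Its unparametrized null geodesics do not change when $G$ is multiplied by a nowhere vanishing function.

## 2. Proof

Work in a chart $z=(x,y)$ on $\Sigma$, and write $[u,w]=u^1w^2-u^2w^1$. Paths of finite slope are the solutions of an equation $y''=f(x,y,y')$.

### Step 1. The paths

For an admissible vector $u$ at $z$, let $F(z,u)$ be the value of $[\dot z,\ddot z]$ on the path through $z$ with velocity $u$. A reparametrization changes $(\dot z,\ddot z)$ to $(\lambda\dot z,\lambda^2\ddot z+\mu\dot z)$. Hence $F$ is well defined and homogeneous of degree three in $u$, and
$$F(z,(a,b))=a^3f(x,y,b/a)\qquad(a\neq0).$$
A curve with admissible velocity is a path if and only if
$$[\dot z,\ddot z]=F(z,\dot z). \tag{4}$$
Indeed, (4) is independent of the parametrization, and with $x$ or $y$ as parameter it is the equation of the paths.

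The classical criterion now reads:

> *The geometry is projective if and only if each $F(z,\cdot)$ is the restriction of a cubic form.*

To prove it, note that the unparametrized geodesics of a torsion-free connection $\Gamma$ are given by $[\dot z,\ddot z+\Gamma(\dot z,\dot z)]=0$. So the paths are geodesics exactly when
$$F(z,u)=[\Gamma(u,u),u]\quad\text{for all admissible }u. \tag{5}$$
The right side is cubic in $u$. Conversely, suppose $F=c_0a^3+c_1a^2b+c_2ab^2+c_3b^3$. The $c_i$ are smooth, being constant multiples of third derivatives of $F$. Then
$$\Gamma(u,u)=(c_3b^2,\ -c_0a^2-c_1ab-c_2b^2)$$
solves (5). Since (5) is affine in $\Gamma$, a partition of unity glues these local connections to a global one.

### Step 2. The metric is given by the Hessian of $F$

Let $p$ be the slope coordinate on $M$. Every point of $M$ has finite slope in a suitable chart. Take the adapted coframe
$$\eta^1=dp-f\,dx,\qquad \eta^2=-dx,\qquad\theta=dy-p\,dx .$$
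Then $d\eta^1=f_p\,dx\wedge\eta^1-f_y\,\eta^2\wedge\theta$ and $d\eta^2=0$. So (1) holds with $\alpha=-f_p\,dx$ and $K=f_{pp}$, and (2) becomes the formula of Nurowski and Sparling [NS]:
$$g=\Big(-dx\,dp-\tfrac23\theta\,d\tau\Big)+\Big(f\,dx^2+\tfrac23f_p\,dx\,\theta+\tfrac16f_{pp}\,\theta^2\Big). \tag{6}$$

Replace the coordinates $(p,\tau)$ by the vector
$$v=r\,(1,p),\qquad r=e^{-2\tau/3}.$$
It ranges over the admissible vectors with $v^1>0$. Write $F''_v$ and $F'''_v$ for the second and third derivatives of $F(z,\cdot)$ at $v$, viewed as symmetric multilinear forms. We claim that
$$\boxed{\,r\,g=[dv,dz]+\tfrac16F''_v(dz,dz).\,} \tag{7}$$

First, $[dv,dz]=\theta\,dr-r\,dx\,dp$, which is $r$ times the first bracket in (6).

Next, let $u=(a,b)$ and $\delta=b-pa$, so that $a$ and $\delta$ are the values of $dx$ and $\theta$ on $u$. The vector $v+\varepsilon u$ has first component $\rho=r+\varepsilon a$ and slope $p+\varepsilon\delta/\rho$. Thus
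$$F(z,v+\varepsilon u)=\rho^3f+\varepsilon\rho^2\delta f_p+\tfrac12\varepsilon^2\rho\,\delta^2f_{pp}+O(\varepsilon^3).$$
The coefficient of $\varepsilon^2$ is
$$\tfrac12F''_v(u,u)=3r\big(fa^2+\tfrac23f_p\,a\delta+\tfrac16f_{pp}\delta^2\big).$$
So $\frac16F''_v(dz,dz)$ is $r$ times the second bracket in (6). This proves (7).

### Step 3. The projected chains

By (7), the geodesics of $rg$ have Lagrangian $[\dot v,\dot z]+\frac16F''_v(\dot z,\dot z)$. Its Euler–Lagrange equation for $v$, paired with an arbitrary vector $w$, is
$$[w,\ddot z]=\tfrac16F'''_v(\dot z,\dot z,w). \tag{8}$$
Taking $w=\dot z$ at each instant, we see that every projected chain satisfies
$$[\dot z,\ddot z]=\tfrac16F'''_v(\dot z,\dot z,\dot z). \tag{9}$$

### Step 4. Comparison

Suppose the geometry is projective. Then $F(z,\cdot)$ is a cubic form, so $\frac16F'''_v(u,u,u)=F(z,u)$ for all admissible $u$ and $v$. Hence (9) is (4), and chains project to paths.

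Conversely, suppose chains project to paths. Fix $z$ and an admissible $v$ with $v^1>0$. Let $u$ be an admissible vector at $z$ that is not parallel to $v$. Since $u\ne0$, we can choose $w$ with
$$[w,u]=-\tfrac16F''_v(u,u).$$
By (7), the geodesic starting at $(z,v)$ with velocity $(u,w)$ is null. It defines a chain, because $\theta(u)=[v,u]/r\ne0$. The projection of this chain satisfies both (4) and (9), so
$$F(z,u)=\tfrac16F'''_v(u,u,u).$$
By continuity this also holds for $u$ parallel to $v$. As $v$ is fixed, the right side is a cubic form in $u$. By Step 1, the geometry is projective. $\qquad\blacksquare$

## 3. Remarks

1. Equation (9) holds for all geodesics of $rg$. So the proof is unchanged if projections of null geodesics that are tangent to $D$ are also counted as chains.

2. The converse uses only the chains through one point of each fibre of $M\to\Sigma$. It needs only second-order contact of their projections with the paths at that point.

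3. As a check, central ellipses of area $\pi$ satisfy $y''=(xy'-y)^3$, so $F(z,u)=[z,u]^3$. Equation (8) becomes $\ddot z=-[z,\dot z]^2z$. Thus $[z,\dot z]$ is constant, and normalizing it to $1$ gives $\ddot z=-z$. In [BW, §4.3] this equation is obtained from the Euler equations on $\mathrm{SL}_2(\mathbb R)\times\mathbb R^*$.

## Appendix. Chains are well defined

The statement of the theorem presupposes that chains do not depend on the coframe. This is [BW, Theorem 3], the analogue of the CR invariance proved in [L]. We verify it directly, so that no result of [BW] is assumed.

**The form $\alpha$.** The first equation of (1) determines $\alpha$ modulo $\eta^1$, and the second determines it modulo $\eta^2$. The two resulting $\theta$-components agree because $d(\eta^1\wedge\eta^2)=0$. So $\alpha$ exists and is unique.

**Changes that preserve $\pm\theta$.** Replacing $(\eta^1,\eta^2)$ by $\pm(e^{-k}\eta^1,e^k\eta^2)$ adds $dk$ to $\alpha$, which is absorbed by a shift of $\tau$. Changing the signs of $\theta$ and $\eta^1$ changes $g$ to $-g$.

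**Rescaling $\theta$.** It remains to treat one adapted coframe with $\tilde\theta=e^\phi\theta$. Let the subscripts $1,2,0$ denote components of $d\phi$ and $\alpha$ along $\eta^1,\eta^2,\theta$. Put
$$\xi^1=\eta^1-\phi_2\theta,\qquad \xi^2=\eta^2+\phi_1\theta,\qquad \beta=\phi_1\eta^1-\phi_2\eta^2,$$
and define $B$ by $d\beta\equiv B\,d\theta \pmod\theta$. Since $d\tilde\theta=e^\phi\,\xi^1\wedge\xi^2$, the forms $\tilde\eta^i=e^{\phi/2}\xi^i$ and $\tilde\theta$ are adapted. We show that $\tilde g=e^\phi g$.

By (1),
$$d(\theta\wedge\eta^1)=-\alpha\wedge\theta\wedge\eta^1,\qquad d(\theta\wedge\eta^2)=\alpha\wedge\theta\wedge\eta^2.$$
Apply the same identities to $\tilde\theta\wedge\tilde\eta^i=e^{3\phi/2}\,\theta\wedge\eta^i$. For some function $c$ we get
$$\tilde\alpha=\alpha+\tfrac32\beta+c\,\theta,\qquad\text{and hence}\qquad e^\phi\tilde K=K+\tfrac32B+c .$$
Since $\xi^1\xi^2=\eta^1\eta^2+\theta\beta-\phi_1\phi_2\theta^2$, substitution in (2) gives
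$$e^{-\phi}\tilde g-g=\tfrac14\,(B-2c-4\phi_1\phi_2)\,\theta^2. \tag{10}$$

To find $c$, let $S(\mu,\nu)=\mu\wedge d\nu+\nu\wedge d\mu$ and $\Omega=\theta\wedge d\theta$. By (1),
$$S(\eta^1,\eta^2)=-2\alpha\wedge\eta^1\wedge\eta^2=-2\alpha_0\Omega.$$
We have $S(h\mu,h\nu)=h^2S(\mu,\nu)$ for any function $h$. So the corresponding identity for the new coframe gives
$$S(\xi^1,\xi^2)=-2\tilde\alpha\wedge\xi^1\wedge\xi^2=-2\,(\alpha_0+\alpha_1\phi_2-\alpha_2\phi_1+3\phi_1\phi_2+c)\,\Omega .$$
On the other hand, $\theta\wedge d\eta^1=\alpha_2\Omega$ and $\theta\wedge d\eta^2=\alpha_1\Omega$, so
$$
\begin{aligned}
S(\eta^1,\phi_1\theta)&=-\theta\wedge d(\phi_1\eta^1)+2\alpha_2\phi_1\Omega,\\
S(\eta^2,\phi_2\theta)&=-\theta\wedge d(\phi_2\eta^2)+2\alpha_1\phi_2\Omega,\\
S(\phi_1\theta,\phi_2\theta)&=2\phi_1\phi_2\Omega .
\end{aligned}
$$
Expanding by bilinearity,
$$S(\xi^1,\xi^2)=-2\,(\alpha_0+\alpha_1\phi_2-\alpha_2\phi_1+\phi_1\phi_2+\tfrac12B)\,\Omega .$$
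Comparing the two expressions gives $2c=B-4\phi_1\phi_2$, so (10) vanishes. $\qquad\blacksquare$
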